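\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\av}[1]{\underline{#1}}
\newcommand{\cals}{{\mathcal S}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\gF}{{\mathfrak F}}
\newcommand{\bfa}{{\bf a}}

\begin{document}

\title{A Short Existence Proof for Sasakian Eta-Einstein Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A compact Sasakian manifold whose basic first Chern class is zero, or is a
negative multiple of the transverse K\"ahler class, can be deformed to an
$\eta$-Einstein one. We give a short proof of this theorem which contains all
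the a priori estimates and treats the two cases together. The usual uniform
estimate is replaced by an elementary lemma about the heat kernel of one fixed
metric, and no transverse Hodge theory is needed. We also show, without a
computer, that every homotopy sphere of dimension $4m-1\geq7$ bounding a
parallelizable manifold has a negative $\eta$-Einstein structure.
\end{abstract}
\subjclass{Primary 53C25}
\keywords{Sasakian geometry, Calabi problem, heat kernel, exotic spheres}

\maketitle

\section{Introduction}

This paper is devoted to a short proof of the existence theorem for null and
negative $\eta$-Einstein metrics. Let $\cals=(\xi,\eta,\Phi,g)$ be a Sasakian
structure on a compact connected manifold $M$ of dimension $2n+1$. The
$\eta$-Einstein condition $\Ric_g=\lambda g+\nu\,\eta\otimes\eta$, with
$\lambda$ and $\nu$ constant, expresses that the K\"ahler metric transverse to
the Reeb flow is Einstein. Boyer, Galicki and Matzeu \cite[Theorem 17]{BGM06}
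state that $\cals$ can be deformed to such a structure, with $\lambda=-2$ if the
basic first Chern class $c_1^B$ vanishes and with $\lambda<-2$ if it is
negative. In the second case the necessary condition of
\cite[Proposition 13]{BGM06}, that $c_1^B$ be proportional to $[d\eta]_B$, has
to be understood, as it is in \cite{FOW09}. We prove this sharp form as Theorem
\ref{main}; Example \ref{product} shows that the condition is not automatic.

In \cite{BGM06} the result is obtained from the theorems of Aubin and Yau
\cite{Aub82,Yau78}, transplanted to foliations through the transverse elliptic
theory of El Kacimi-Alaoui \cite{ElK90}. A detailed proof in the negative case,
valid for more general foliations, was given by Marchidanu \cite{Mar25}. It
draws on Molino theory and on El Kacimi-Alaoui's $\partial\bar\partial$-lemma.

In the $c_1^B=0$ case the main difficulty is the uniform estimate for the
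potential. It is usually proved by Moser iteration, by pluripotential theory
\cite{Kol98}, or by the Alexandrov--Bakelman--Pucci principle \cite{Blo05}. The
newer proofs of \cite{GPT23,GSS26} give sharp estimates, but they solve an
auxiliary equation by Yau's theorem, which is the kind of result we are trying
to prove. The recent flow proof of Chow and Liao \cite{CL26} relies on Bamler's
estimates for the Ricci flow. The route closest to ours is that of Weinkove
\cite{Wei07} and Tosatti and Weinkove \cite[Section 3]{TW10}. They showed that
Yau's second order estimate, in the form
$\Delta\varphi\leq Ce^{A(\varphi-\min\varphi)}$, already forces a uniform bound.
Their deduction consists of a Moser iteration, an estimate for the measure of a
sublevel set, and an $L^1$ bound.

Our main simplification replaces these three steps by one observation. Put
$v=A(\varphi-\min\varphi)$. Then the Laplacians of both $v$ and $e^{-v}$ are
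bounded below, and one application of the heat operator of the \emph{fixed}
background metric bounds $v$ (Lemma \ref{heat}). The remaining estimates are the
classical ones, and we read both of them off a single Bochner formula. The
analysis that we quote consists of the implicit function theorem, Schauder
theory for linear scalar equations \cite[Chapter 6]{GT83}, and the continuity
and strict positivity of the heat kernel of a compact connected Riemannian
manifold \cite[Chapter VI]{Cha84}. We make no use of Sobolev inequalities, Moser
iteration, pluripotential theory, the Evans--Krylov theorem, or Hodge theory for
foliations.

A principal application in \cite{BGM06} is that all 28 oriented homotopy
7-spheres have negative $\eta$-Einstein structures. This is checked there by
computer, and the analogous statement in higher dimensions is left as an
expectation. We prove it by hand in every dimension $4m-1\geq7$.

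The plan is as follows. Section 2 contains the linear theory of basic functions,
and Section 3 the heat kernel lemma and the Bochner formula. The transverse
Monge-Amp\`ere equation is solved in Section 4, and the existence theorem is
deduced in Section 5. The last section deals with exotic spheres.

\section{The Characteristic Foliation and Its Laplacian}

We begin by fixing notation; a general reference is \cite{BG08}. The foliation
$\calf_\xi$ defined by $\xi$ has charts $(x,z^1,\dots,z^n)$ in which
$\xi=\partial_x$ and the $z^j$ change holomorphically. A function or form is
\emph{basic} if it is expressed in the variables $z,\bar z$ alone. A
\emph{transverse K\"ahler form} is a closed basic form
$\omega=ih_{j\bar k}\,dz^j\wedge d\bar z^k$ with $(h_{j\bar k})$ positive
definite Hermitian. Its Ricci form $\rho(\omega)=-\ddb\log\det(h_{j\bar k})$
represents the class $2\pi c_1^B$ in the basic cohomology $H^2_B(\calf_\xi)$. We
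set
$$\Box_h=h^{j\bar k}\partial_j\partial_{\bar k},\qquad
\hat h=2\,{\rm Re}\,(h_{j\bar k}\,dz^j\otimes d\bar z^k)+\eta\otimes\eta .$$
Thus $\hat h$ is a Riemannian metric on $M$ which is invariant under the Reeb
flow. The Sasakian metric $g$ arises in this way from
$\omega_\cals=\frac12d\eta$. We write $\av\psi$ for the mean value of a function
$\psi$ on $(M,g)$.

Every Sasakian metric satisfies $\Ric_g(\xi,\cdot)=2n\eta$, and on
$\cald=\ker\eta$ its Ricci tensor is the transverse Ricci tensor minus $2g$.
Therefore, for a constant $\kappa$,
\begin{equation}\label{etaE}
\rho(\omega_\cals)=-\kappa\,\omega_\cals\iff
\Ric_g=-(\kappa+2)g+(2n+2+\kappa)\,\eta\otimes\eta .
\end{equation}

As in \cite{BGM06}, $\gF(\xi)$ denotes the family of Sasakian structures reached
from $\cals$ by adding basic 1-forms to $\eta$, while $\xi$ and the transverse
complex structure are kept fixed. The classes $[\omega_\cals]_B$ and $c_1^B$ are
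constant on this family. If $\varphi$ is a real basic function with
$\omega_\cals+\ddb\varphi>0$, then
\begin{equation}\label{deform}
\eta'=\eta+i(\bar\partial-\partial)\varphi\quad\text{defines }\cals'\in\gF(\xi)
\quad\text{with}\quad\omega_{\cals'}=\omega_\cals+\ddb\varphi .
\end{equation}
Indeed, Sasakian structures are exactly those given locally by
$\eta=dx+i(\bar\partial-\partial)G$ with $G$ a K\"ahler potential \cite{GKN00},
and $G+t\varphi$ is a K\"ahler potential for $0\leq t\leq1$.

Fix $0<\alpha<1$, and let $C_B^{k,\alpha}\subset C^{k,\alpha}(M)$ be the closed
subspace of real basic functions. The familiar device of passing to the ordinary
Laplacian of $M$ gives all the linear theory we need.

\begin{lem}\label{linear}
Let $h$ be a smooth transverse K\"ahler metric. The Laplacian
$\Delta={\rm div}\,{\rm grad}$ of $\hat h$ equals $2\Box_h$ on basic functions.
For every $\kappa\geq0$ and $k\geq0$ the map
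$\psi\mapsto\Box_h\psi-\kappa\psi-\av\psi$ is an isomorphism
$C_B^{k+2,\alpha}\to C_B^{k,\alpha}$.
\end{lem}

\begin{proof}
In a chart the coefficients of $\hat h$ are independent of $x$, and its volume
density and the $z$-block of its inverse are those of the K\"ahler metric $h$.
This gives the first assertion.

The operator $L\psi=\frac12\Delta\psi-\kappa\psi-\av\psi$ from
$C^{k+2,\alpha}(M)$ to $C^{k,\alpha}(M)$ is Fredholm of index zero. Suppose that
$L\psi=0$. The function $\kappa\psi+\av\psi=\frac12\Delta\psi$ attains its
maximum at a maximum point of $\psi$, where it is $\leq0$, and its minimum at a
minimum point of $\psi$, where it is $\geq0$. So it vanishes, $\psi$ is
constant, and $\psi=0$. Hence $L$ is invertible. It commutes with the Reeb flow,
so its inverse preserves basic functions.
\end{proof}

The Hodge--Riemann identity now yields the $\partial\bar\partial$-lemma in the
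only degree in which we need it.

\begin{lem}\label{ddbar}
If a real basic $(1,1)$-form $\sigma$ is zero in $H^2_B(\calf_\xi)$, then
$\sigma=\ddb F$ for a smooth real basic function $F$.
\end{lem}

\begin{proof}
Basic forms of degree $2n+1$ vanish. Hence by Stokes' theorem
\begin{equation}\label{stokes}
\int_Md\beta\wedge\eta=\int_M\beta\wedge d\eta=0
\quad\text{for every basic $(2n-1)$-form }\beta .
\end{equation}
Take traces and norms with respect to $\omega=\omega_\cals$. By Lemma
\ref{linear} with $\kappa=0$ there is a smooth basic $F$ such that
$\chi=\sigma-\ddb F$ has constant trace. By \eqref{stokes},
$\int_M\chi\wedge\omega^{n-1}\wedge\eta=0$, so this trace is zero. If $n=1$ this
means $\chi=0$. If $n\geq2$, diagonalizing $\chi$ at a point gives
$n(n-1)\chi^2\wedge\omega^{n-2}=-|\chi|^2\omega^n$, and \eqref{stokes} again
shows that $\chi=0$.
\end{proof}

\section{The Heat Kernel and the Bochner Formula}

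The following lemma takes the place of the uniform estimate. As explained in the
introduction, its conclusion is known from \cite{Wei07,TW10}, and the point here
is the proof. A heat operator is also evaluated at a minimum point in
\cite{GSS26}. There it belongs to the unknown metric, and so its kernel has to
be estimated.

\begin{lem}\label{heat}
Fix a Riemannian metric on $M$ and a number $b>0$. There is a constant $C$ such
that every smooth function $v$ with
$$\min v=0,\qquad -b\leq\Delta v\leq be^v$$
satisfies $v\leq C$.
\end{lem}

\begin{proof}
Let $P=e^{\Delta/2b}$ be the heat operator at time $1/(2b)$. Its kernel $p$ is
continuous and positive on $M\times M$; put $H=\max p/\min p$. If
$\Delta f\geq-b$, then
$$Pf-f=\int_0^{1/(2b)}e^{t\Delta}\Delta f\,dt\geq-\tfrac12 .$$
This applies to $v$, and also to $e^{-v}$, because
$\Delta e^{-v}\geq-e^{-v}\Delta v\geq-b$. Choose points with $v(x_0)=0$ and
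$v(x_1)=\mu=\max v$. We obtain
$$P(e^{-v})(x_0)\geq\tfrac12,\qquad P(\mu-v)(x_1)\leq\tfrac12 .$$
Since $\mu e^{-v}=(\mu-v)e^{-v}+ve^{-v}\leq(\mu-v)+1$, it follows that
\[
\frac\mu2\leq P(\mu-v)(x_0)+1\leq H\,P(\mu-v)(x_1)+1\leq\frac H2+1 .\qedhere
\]
\end{proof}

Next we recall the Bochner formula (see \cite{KW70}). Let $h$ be a K\"ahler
metric on an open subset of ${\mathbb C}^n$, with holomorphic tangent bundle
$T$. Let $\nabla$ be the Chern connection of a Hermitian holomorphic vector
bundle, and let $K=h^{k\bar l}[\nabla_k,\nabla_{\bar l}]$ be its mean curvature.
For any smooth section $s$, applying the Leibniz rule twice and commuting one
pair of derivatives gives
\begin{equation}\label{bochner}
\Box_h|s|^2=|\nabla s|^2-\langle Ks,s\rangle
+2\,{\rm Re}\,\langle h^{k\bar l}\nabla_k\nabla_{\bar l}s,s\rangle .
\end{equation}
The last term vanishes when $s$ is holomorphic. Multiplying the bundle metric by
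$e^{-v}$ adds the scalar $\Box_hv$ to $K$. For the bundle $(T,h)$ the curvature
is $R_{k\bar lj}{}^p=-\partial_{\bar l}\Gamma^p_{kj}$, and $K$ is the Ricci
endomorphism of $h$.

\section{The Transverse Monge-Amp\`ere Equation}

Fix a transverse K\"ahler form $\omega$ with metric $\gamma$, a smooth real
basic function $F$, and a number $\kappa\geq0$. For $t\in[0,1]$ consider the
following equation for a real basic function $\varphi$:
\begin{equation}\label{MA}
\log\frac{\omega_\varphi^n}{\omega^n}=\kappa\varphi+\av\varphi+tF,
\qquad\omega_\varphi=\omega+\ddb\varphi>0 .
\end{equation}
Adding the mean value is an old device (cf.\ \cite{Aub82}), and it lets us treat
$\kappa=0$ and $\kappa>0$ together. Let $h$ be the metric of $\omega_\varphi$.
Applying $-\ddb$ to \eqref{MA} gives
\begin{equation}\label{ricci}
\Ric(h)_{j\bar k}=-\kappa h_{j\bar k}+\theta_{j\bar k},\qquad
\theta_{j\bar k}=\Ric(\gamma)_{j\bar k}+\kappa\gamma_{j\bar k}-tF_{j\bar k}.
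\end{equation}
The tensor $\theta$ does not involve $\varphi$, and it is bounded together with
its derivatives. Below, all constants are positive and independent of $t$ and
$\varphi$. The computations take place in the variables $z$ of a chart, and the
maximum principle is applied to basic functions on $M$.

\begin{prop}\label{apriori}
Let $\varphi$ be a smooth solution of \eqref{MA}, and let
$S=\Gamma(h)-\Gamma(\gamma)$ be the difference of the Levi-Civita connections.
Then
$$|\varphi|\leq C,\qquad C^{-1}\gamma\leq h\leq C\gamma,\qquad|S|\leq C .$$
\end{prop}

The first step of the proof is the second order estimate of Aubin and Yau, read
as a Schwarz lemma for the identity map (compare \cite[Section 7]{Rub14}). The
third is Calabi's estimate in the form due to Phong, \v Se\v sum and Sturm
\cite{PSS07}.

\begin{proof}
The function $\kappa\varphi+\av\varphi$ attains its maximum at a maximum point
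of $\varphi$, where $\omega_\varphi\leq\omega$, and its minimum at a minimum
point, where $\omega_\varphi\geq\omega$. So \eqref{MA} gives
$|\kappa\varphi+\av\varphi|\leq\max|F|$. Taking the mean value, and using
\eqref{MA} once more, we get
\begin{equation}\label{det}
|\av\varphi|\leq C,\qquad C^{-1}\leq\det h/\det\gamma\leq C .
\end{equation}

\emph{Step 1.} Put $u=\tr_\gamma h$ and $\tau=\tr_h\gamma$, so that
$\tau u\geq1$. The identity map is a holomorphic section $s$ of
$(T,\gamma)^*\otimes(T,h)$ with $|s|^2=u$. By \eqref{ricci},
$\tr_\gamma\Ric(h)\leq\tr_\gamma\theta\leq C$. Hence there is a constant $B$
with
\begin{equation}\label{K}
\langle Ks,s\rangle=\tr_\gamma\Ric(h)
-h^{k\bar l}R(\gamma)_{k\bar lj}{}^p\,\gamma^{j\bar q}h_{p\bar q}
\leq C+C\tau u\leq B\tau u .
\end{equation}
Set $v=(B+1)(\varphi-\min\varphi)$ and multiply the bundle metric by $e^{-v}$.
This adds $\Box_hv=(B+1)(n-\tau)$ to $K$, so \eqref{bochner} gives
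$$\Box_h(e^{-v}u)\geq\bigl(\tau-(B+1)n\bigr)e^{-v}u .$$
At a maximum point of $e^{-v}u$ we therefore have $\tau\leq(B+1)n$. At this
point the eigenvalues of $h$ relative to $\gamma$ are bounded away from zero, so
by \eqref{det} they are also bounded above. As $v\geq0$, the maximum of
$e^{-v}u$ is at most $C$. Thus $0<u\leq Ce^v$ on $M$.

\emph{Step 2.} Let $\Delta$ be the Laplacian of the fixed metric $\hat\gamma$.
By Lemma \ref{linear}, $\Delta v=2(B+1)(u-n)$. By Step 1, Lemma \ref{heat}
applies with a uniform $b$, and so $v\leq C$. Then $u\leq C$, and \eqref{det}
gives $|\varphi|\leq C$ and $C^{-1}\gamma\leq h\leq C\gamma$.

\emph{Step 3.} Return to the bundle metric without the weight $e^{-v}$. Then
$\nabla s=S$, so \eqref{bochner}, \eqref{K} and Step 2 give
\begin{equation}\label{boxu}
\Box_hu\geq C^{-1}|S|^2-C .
\end{equation}
Now regard $S$ as a section of $T^*\otimes T^*\otimes T$, with the norm and the
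connection $\nabla$ induced by $h$ alone. We have
$\nabla_{\bar l}S^p_{jm}=R(\gamma)_{j\bar lm}{}^p-R(h)_{j\bar lm}{}^p$. The
Bianchi identity $\nabla_kR(h)_{j\bar lm}{}^p=\nabla_jR(h)_{k\bar lm}{}^p$ and
\eqref{ricci} yield
$$h^{k\bar l}\nabla_k\nabla_{\bar l}S^p_{jm}
=h^{k\bar l}\nabla_kR(\gamma)_{j\bar lm}{}^p-h^{p\bar q}\nabla_j\theta_{m\bar q}.$$
The right side has norm at most $C(1+|S|)$, because $\nabla$ differs from the
connection of $\gamma$ by $S$. The mean curvature of this bundle is the action
of $\Ric(h)$ on the three factors, which is bounded by \eqref{ricci} and Step 2.
So \eqref{bochner} gives $\Box_h|S|^2\geq-C(1+|S|^2)$. Together with
\eqref{boxu} this shows that, for a large constant $A$,
$$\Box_h(|S|^2+Au)\geq|S|^2-C .$$
Thus $|S|^2\leq C$ at a maximum point of $|S|^2+Au$. Since $0<u\leq C$, it
follows that $|S|$ is bounded everywhere.
\end{proof}

\begin{thm}\label{solve}
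Equation \eqref{MA} has a smooth basic solution for every $t\in[0,1]$.
\end{thm}

\begin{proof}
Let $I$ be the set of $t$ for which there is such a solution. Taking $\varphi=0$
shows that $0\in I$. If $D$ is a real coordinate derivative in a chart, then
\eqref{MA} implies
\begin{equation}\label{boot}
\Box_h(D\varphi)=\kappa D\varphi+D(tF+\log\det\gamma)
-h^{j\bar k}D\gamma_{j\bar k}.
\end{equation}

The map $\varphi\mapsto\log(\omega_\varphi^n/\omega^n)-\kappa\varphi-\av\varphi$
is smooth from the open set $\{\omega_\varphi>0\}\subset C_B^{3,\alpha}$ to
$C_B^{1,\alpha}$. At a smooth solution its derivative is the isomorphism of
Lemma \ref{linear}. The implicit function theorem gives $C_B^{3,\alpha}$
solutions for nearby $t$, and these are smooth by Schauder regularity applied
repeatedly to \eqref{boot}. So $I$ is open.

Since $\partial_kh_{j\bar q}=h_{p\bar q}\Gamma(h)^p_{kj}$, Proposition
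\ref{apriori} bounds $h$, and hence $\Box_\gamma\varphi=\tr_\gamma h-n$, in
$C^1$. It also bounds $|\varphi|$. The interior Schauder estimates then bound
$\varphi$ in $C^{2,\alpha}$. Applied to the uniformly elliptic equation
\eqref{boot}, they bound it in every $C^{k,\alpha}$. By the Arzel\`a--Ascoli
theorem and the inequality $h\geq C^{-1}\gamma$, the set $I$ is closed.
\end{proof}

\section{Null and Negative $\eta$-Einstein Metrics}

A Sasakian structure is \emph{null} if $c_1^B=0$, and \emph{negative} if
$-c_1^B$ contains a transverse K\"ahler form. By \eqref{etaE}, the family
$\gF(\xi)$ can contain an $\eta$-Einstein structure only if
\begin{equation}\label{prop}
c_1^B\in{\mathbb R}\,[d\eta]_B .
\end{equation}
By the Gysin sequence of $\calf_\xi$, this says that $c_1(\cald)$ is a torsion
class. It always holds for null structures, but not for negative ones.

\begin{exmp}\label{product}
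Let $Z$ be the product of two curves of genus 2, and let
$e_1,e_2\in H^2(Z,{\mathbb Z})$ be the pullbacks of the positive generators. The
circle bundle defined by the K\"ahler class $e_1+2e_2$ is Sasakian, and its
basic cohomology is $H^*(Z,{\mathbb R})$. Here $c_1^B=-2(e_1+e_2)$ is negative,
while $[d\eta]_B$ is a multiple of $e_1+2e_2$. So \eqref{prop} fails.
\end{exmp}

There is no other obstruction.

\begin{thm}\label{main}
Let $\cals$ be a Sasakian structure on a compact connected manifold.
\begin{enumerate}
\item If $\cals$ is null, then $\gF(\xi)$ contains an $\eta$-Einstein structure
with $\lambda=-2$.
\item If $\cals$ is negative, then $\gF(\xi)$ contains an $\eta$-Einstein
structure if and only if \eqref{prop} holds, and in that case $\lambda<-2$.
\item If $\cals$ is negative then, whether or not \eqref{prop} holds,
$\calf_\xi$ has a transverse K\"ahler-Einstein metric with Einstein constant
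$-1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\omega$ be a transverse K\"ahler form with $2\pi c_1^B=-\kappa[\omega]_B$
for some $\kappa\geq0$. By Lemma \ref{ddbar}, $\rho(\omega)+\kappa\omega=\ddb F$
with $F$ basic. Let $\varphi$ be the solution of \eqref{MA} at $t=1$ given by
Theorem \ref{solve}. Then $\theta=0$ in \eqref{ricci}, that is,
$\rho(\omega_\varphi)=-\kappa\,\omega_\varphi$.

For (3) take $\omega\in-2\pi c_1^B$ and $\kappa=1$. For (1), and for (2) under
the necessary condition \eqref{prop}, take $\omega=\omega_\cals$. In (1) we have
$\kappa=0$. In (2) write $2\pi c_1^B=-\kappa[\omega_\cals]_B$. Integrating a
negative representative against $\omega_\cals^{n-1}\wedge\eta$ and using
\eqref{stokes} shows that $\kappa>0$. In both cases \eqref{etaE} shows that the
structure $\cals'$ of \eqref{deform} is $\eta$-Einstein with
$\lambda=-2-\kappa$.
\end{proof}

\begin{rem}\label{lorentz}
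As observed in \cite{BGM06}, case (2) also produces Lorentzian Sasakian-Einstein
metrics. Rescale $\eta'$ and $\xi$ by reciprocal constants so that
$\kappa=2n+2$, and reverse the sign of $\eta'\otimes\eta'$ in the Sasakian
metric. By O'Neill's formulas, the Ricci tensor of the resulting metric $g_L$ is
$(2-\kappa)g_L$ on $\ker\eta'$, and $\Ric(\xi,\cdot)=2n\eta'$. Hence
$\Ric=-2n\,g_L$.
\end{rem}

\section{$\eta$-Einstein Metrics on Exotic Spheres}

Let $m\geq2$, and let $\bfa=(a_0,\dots,a_{2m})$ be integers $\geq2$. The
Brieskorn-Pham link $L(\bfa)$ is the intersection of the unit sphere of
${\mathbb C}^{2m+1}$ with the zero set of $f=\sum_jz_j^{a_j}$. Put
$d={\rm lcm}(a_0,\dots,a_{2m})$, and let ${\mathbb C}^*$ act on
$X=f^{-1}(0)\setminus\{0\}$ with weights $d/a_j$. The link has a standard
Sasakian structure $\cals$ whose cone is $X$ \cite[Chapter 9]{BG08}. Its radius
function is determined by $r=1$ on $L(\bfa)$ and $r(c\cdot z)=|c|\,r(z)$, and
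$\omega_\cals$ pulls back to $\ddb\log r$.

The class $c_1^B$ is given by the usual adjunction argument (cf.\
\cite{BGK05}). The residue of $dz_0\wedge\dots\wedge dz_{2m}/f$ is a holomorphic
volume form on $X$ of weight $\ell=d\,(\sum_j1/a_j-1)$. Let $\Psi$ be its
contraction with the holomorphic generator of the action. The form
$r^{-2\ell}\,\Psi\wedge\bar\Psi$ is invariant and horizontal, so up to a
constant it is a basic transverse volume form. Computed on a local holomorphic
slice, its Ricci form is $2\ell\,\ddb\log r$. Hence
$2\pi c_1^B=2\ell\,[\omega_\cals]_B$, and Theorem \ref{main} gives

\begin{prop}\label{link}
If $\sum_j1/a_j<1$, then $L(\bfa)$ has a negative Sasakian $\eta$-Einstein
structure.
\end{prop}

We use the following classical facts. The oriented homotopy $(4m-1)$-spheres
bounding parallelizable manifolds form a finite cyclic group $bP_{4m}$,
generated by the Milnor sphere $\Sigma$ \cite{KM63}. Suppose that two of the
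exponents $a_j$ are each coprime to all the others. Then Brieskorn \cite{Bri66}
shows that $L(\bfa)$ is the element $\frac18\sig(\bfa)\,\Sigma$ of $bP_{4m}$,
where
$$\sig(\bfa)=\sum_{x\in{\mathbb Z}^{2m+1},\ 0<x_j<a_j}
{\rm sgn}\,\sin\Bigl(\pi\sum_j\frac{x_j}{a_j}\Bigr).$$
He also shows that $\sig(2,\dots,2,3,6k-1)=(-1)^m8k$ for $k\geq1$. These
examples exhaust $bP_{4m}$, but their exponents are too small for Proposition
\ref{link}. We enlarge them by an elementary case of the periodicity of
signatures studied by Neumann \cite{Neu74}.

\begin{lem}\label{period}
Let $q$ be a positive integer, and let $Q$ be the product of the $a_j$ with
$j\neq l$. Replacing $a_l$ by $a_l+qQ$ changes neither the numbers
$\gcd(a_l,a_j)$, $j\neq l$, nor the residue of $\sig(\bfa)$ modulo $q$.
\end{lem}

\begin{proof}
The first assertion is clear. Fix the $x_j$ with $j\neq l$, and write
$\sum_{j\neq l}x_j/a_j=e+y$ with $e\in{\mathbb Z}$ and $0\leq y<1$. Then $Qy$ is
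an integer. The summand equals $(-1)^e$ for $0<x_l<a_l(1-y)$, equals $-(-1)^e$
for $a_l(1-y)<x_l<a_l$, and vanishes for $x_l=a_l(1-y)$. So the sum over $x_l$
is $(-1)^e(a_l-1)$ if $y=0$, and otherwise it is
$$(-1)^e\bigl(\lceil a_l(1-y)\rceil-\lceil a_ly\rceil\bigr).$$
In either case the replacement adds $(-1)^eq(Q-2Qy)$, which is a multiple of
$q$.
\end{proof}

\begin{thm}\label{spheres}
For $m\geq2$, every element of $bP_{4m}$ has a negative Sasakian $\eta$-Einstein
structure, and hence a Lorentzian Sasakian-Einstein structure. In particular
this holds for the $28$ oriented homotopy $7$-spheres.
\end{thm}

\begin{proof}
Represent the given element as $L(2,\dots,2,3,6k-1)$. Apply Lemma \ref{period}
to each exponent in turn, with $q=8(2m+1)|bP_{4m}|$. The last two exponents
remain coprime to all the others, and the signature is unchanged modulo
$8|bP_{4m}|$. So the new link is the same element of $bP_{4m}$. Each of its
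$2m+1$ exponents exceeds $2m+1$, so Proposition \ref{link} and Remark
\ref{lorentz} apply. Finally, $bP_8$ has order $28$ and contains every homotopy
$7$-sphere \cite{KM63}.
\end{proof}

The positive counterpart, that these spheres carry Sasakian-Einstein metrics, is
a theorem of Liu, Sano and Tasin \cite{LST22}.

\end{document}
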